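\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title[Sharp error bounds of splitting for the Dirac equation]{Sharp error bounds and full-order super-resolution of time-splitting methods for the Dirac equation in the nonrelativistic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

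\begin{abstract}
We study time-splitting methods for the Dirac equation in the nonrelativistic regime, where the solution oscillates in time with wavelength $O(\eps^2)$, $0<\eps\le1$. For every splitting method of order $p$, every time step $\tau\le 1$ and initial data in $H^{\max\{p,2\}}$, we prove the error bound
\[
\tau^p+\kappa\,\frac{\tau\min\{1,\tau/\eps^2\}^p}{\tau+|\sin(\tau/\eps^2)|},
\]
where $\kappa=\eps$ without magnetic potential and $\kappa=O(1)$ with it. For the Lie-Trotter and Strang splittings we prove a matching lower bound. We then show that no splitting method with fixed real coefficients has uniform order above $1/2$ for general time steps, or above $3/2$ for non-resonant ones. With magnetic potential these orders become $0$ and $1$. Finally, we remove this barrier by letting the coefficients depend on $\tau/\eps^2$. For every $p$ there is such a splitting method with error $O(\tau^p)$, uniformly in $\eps$, for all time steps and with magnetic potential. An explicit five-stage method of uniform order two is given for electric potentials.
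\end{abstract}

\maketitle

\section{Introduction}

Splitting methods \cite{Trotter,Strang} approximate an evolution by composing the flows of its simpler parts. In quantum dynamics they are explicit and conserve mass exactly. On highly oscillatory problems they sometimes remain accurate with time steps much longer than the period of the oscillation. This paper determines how far that property goes for the Dirac equation
\begin{equation}\label{eq:dirac}
i\p_t\Psi=\Big(-\frac{i}{\eps}\,\alpha\cdot\nabla+\frac1{\eps^2}\beta\Big)\Psi+\big(V(t,x)-\alpha\cdot\bA(t,x)\big)\Psi,\qquad \Psi(0,x)=\Psi_0(x),
\end{equation}
where $x\in\R^d$, $d=1,2,3$. The electric potential $V$ and the magnetic potential $\bA=(A_1,\dots,A_d)$ are real, and $\eps\in(0,1]$ is inversely proportional to the speed of light. The Hermitian matrices $\alpha_1,\dots,\alpha_d,\beta$ anticommute and square to the identity. They may be the $4\times4$ Dirac matrices or, for $d\le2$, the Pauli matrices. In the nonrelativistic regime $\eps\ll1$, the solution has wavelength $O(\eps^2)$ in time \cite{BMP}.

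For the Strang splitting $S_2$ with time step $\tau$, the error bound $O(\tau^2/\eps^4)$ was obtained in \cite{BCJT2}. Bao, Cai and Yin \cite{BCY} discovered that much more is true when $\bA\equiv0$. For the Lie-Trotter splitting $S_1$ and for $S_2$ they proved, respectively, the bounds
\begin{equation}\label{eq:old1}
\tau+\min\{\eps,\tau/\eps\}\quad(H^2\text{ data}),\qquad \tau^2+\min\{\eps,\tau^2/\eps^3\}\quad(H^4\text{ data}).
\end{equation}
Both are $O(\sqrt\tau)$ uniformly in $\eps$, a property they called super-resolution. For non-resonant steps, namely those in
\[
\mathcal A_\delta(\eps)=\{\tau>0:\ |\sin(\tau/\eps^2)|\ge\delta\},
\]
they improved the bounds to
\begin{equation}\label{eq:old2}
\tau\quad(H^3\text{ data}),\qquad \tau^2+\min\{\tau\eps,\tau^2/\eps\}\quad(H^5\text{ data}),
\end{equation}
which give the uniform orders $1$ and $3/2$. The same orders were later proved for the nonlinear equation without magnetic potential \cite{BCY2}. In these works, optimality is supported by computations, and super-resolution of higher order splittings is reported without proof. Recently Gao, He and Yin \cite{GHY} observed numerically uniform orders of at least $1/2$ and $3/2$ for a sixth-order splitting.

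Uniform accuracy can also be reached by methods other than splitting. Examples are multiscale time integrators \cite{BCJT}, two-scale methods \cite{LMZ,WWL} and nested Picard integrators \cite{CW}, the last of arbitrary order. It is natural to ask what the exact error of a splitting method is, and whether splitting itself can be uniformly accurate to full order. We prove the following results.
\begin{itemize}
\item One error bound holds for all orders, all $\tau$ and $\eps$, and with magnetic potential (Theorem \ref{thm:upper}). It implies the rates in \eqref{eq:old1} and \eqref{eq:old2}, already for $H^2$ data. It also shows that super-resolution survives a magnetic potential if the step is non-resonant.
\item For $S_1$ and $S_2$ the bound is attained, up to a constant, at every pair $(\tau,\eps)$ of small parameters (Theorem \ref{thm:lower}).
\item No splitting with fixed real coefficients exceeds the uniform orders $1/2$ and $3/2$ (Corollary \ref{cor:barrier}).
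\item Splittings whose coefficients depend on $\tau/\eps^2$ reach every uniform order, with no condition on the step (Theorems \ref{thm:five} and \ref{thm:all}).
\end{itemize}

Several tools come from earlier work. The separation of the local error into slow and oscillatory parts, and the summation by parts of the latter, are taken from \cite{BCY}; see \cite{HL} for an earlier use of such summation. Commutator bounds for splitting errors go back to \cite{JL}, and the quadrature form of the order conditions appears in \cite{Tha}. The construction of Section \ref{sec:fitted} combines trigonometric fitting \cite{Gautschi} with the idea of commutator-free integrators \cite{BM}.

Section \ref{sec:main} describes the methods and states the results. Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:fitted} contain the proofs. Section \ref{sec:num} compares the bounds with published computations, and Section \ref{sec:concl} concludes. We use the norm $\|f\|_{H^a}=\|(1-\Delta)^{a/2}f\|_{L^2}$ and write $\|\cdot\|_{a\to b}$ for the operator norm from $H^a$ to $H^b$. The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $\tau$, $\eps$ and the step number, and $f\asymp g$ means $f\lesssim g\lesssim f$.

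\section{Time-splitting methods and main results}\label{sec:main}

\subsection{Time-splitting methods}
Set
\[
\cT=-i\eps\,\alpha\cdot\nabla+\beta,\qquad H=\eps^{-2}\cT,\qquad W(t)=V(t,\cdot)-\alpha\cdot\bA(t,\cdot),
\]
so that \eqref{eq:dirac} reads $i\p_t\Psi=(H+W(t))\Psi$. Let $0<\tau\le1$ and $t_n=n\tau$. An $m$-stage splitting method with real weights $b_j$ and real nodes $c_j$ is given by $\Psi^0=\Psi_0$ and $\Psi^{n+1}=\cS_n\Psi^n$, where
\begin{equation}\label{eq:method}
\begin{split}
\cS_n={}&e^{-i(1-c_m)\tau H}\,e^{-ib_m\tau W(t_n+c_m\tau)}\,e^{-i(c_m-c_{m-1})\tau H}\cdots\\
&\cdots e^{-i(c_2-c_1)\tau H}\,e^{-ib_1\tau W(t_n+c_1\tau)}\,e^{-ic_1\tau H}.
\end{split}
\end{equation}
Every $\cS_n$ is unitary on $L^2$. The method has \emph{order} $p\ge1$ if $\cS_0=e^{-i\tau(H+W)}+O(\tau^{p+1})$ as $\tau\to0$ whenever $H$ and $W$ are replaced by constant matrices and the coefficients are held fixed. The two basic examples have $m=1$ and $b_1=1$. They are $S_1$, with $c_1=0$ and $p=1$, and $S_2$, with $c_1=1/2$ and $p=2$.

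We shall use the quantities
\[
\theta=\frac{\tau}{\eps^2},\qquad \vartheta=\min\{1,\theta\},\qquad \sigma=\tau+|\sin\theta|,\qquad \Lambda_p=\frac{\tau\vartheta^p}{\sigma},
\]
and the quadrature error of the method at the leading frequency,
\begin{equation}\label{eq:q}
q(\theta)=\int_0^1e^{2i\theta s}\,ds-\sum_{j=1}^mb_je^{2i\theta c_j}.
\end{equation}
Since $\tau\le\vartheta$ and $\sigma\le2\vartheta$, we have
\begin{equation}\label{eq:elem}
\tau^p\le\tau\vartheta^{p-1}\le2\Lambda_p,\qquad \Lambda_p\le\vartheta,\qquad \eps\vartheta\le\sqrt\tau,\qquad\eps^2\vartheta\le\tau .
\end{equation}

\subsection{Error bounds for all time steps}
Fix $T>0$, and put $r=\max\{p,2\}$ and $\ell=\max\{2p,3\}$. We assume
\[
(A)\qquad \|V\|_*+\|\bA\|_*<\infty,\qquad\text{where}\quad \|f\|_*=\max_{2j+|\gamma|\le\ell}\|\p_t^j\p_x^\gamma f\|_{L^\infty(\R\times\R^d)}.
\]
The potentials are given for all times only because the nodes may lie outside $[0,1]$. Define
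\[
\kappa=\eps+\|\bA\|_*,\qquad \be^n=\Psi(t_n)-\Psi^n,\qquad \cE(\tau,\eps)=\max_{0\le n\le T/\tau}\|\be^n\|_{L^2}.
\]

\begin{theorem}\label{thm:upper}
Let the method \eqref{eq:method} have order $p$, and assume $(A)$. Then for all $\tau,\eps\in(0,1]$ and $\Psi_0\in H^r$,
\begin{equation}\label{eq:refined}
\cE(\tau,\eps)\lesssim\Big(\tau^p+\kappa\tau\vartheta^{p-1}+\kappa\frac{\tau|q(\theta)|}{\sigma}\Big)\|\Psi_0\|_{H^r}.
\end{equation}
In particular,
\begin{equation}\label{eq:law}
\cE(\tau,\eps)\lesssim(\tau^p+\kappa\Lambda_p)\|\Psi_0\|_{H^r}.
\end{equation}
The constants depend only on $T$, $p$, $d$ and on upper bounds for $m$, $|b_j|$, $|c_j|$, $\|V\|_*$ and $\|\bA\|_*$.
\end{theorem}

For $S_2$ with $\bA\equiv0$ and $H^2$ data, \eqref{eq:law} reads
\begin{equation}\label{eq:strang}
\cE(\tau,\eps)\lesssim\begin{cases}\tau^2/\eps,&\tau\le\eps^2,\\[4pt]
\tau^2+\dfrac{\eps\tau}{\tau+|\sin(\tau/\eps^2)|},&\tau\ge\eps^2.\end{cases}
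\end{equation}
Uniform bounds follow at once from \eqref{eq:law} and \eqref{eq:elem}.

\begin{corollary}\label{cor:uniform}
In Theorem \ref{thm:upper}, let $\|\Psi_0\|_{H^r}\le1$ and $0<\delta\le1$.
\begin{enumerate}
\item[(i)] If $\bA\equiv0$, then $\cE\lesssim\sqrt\tau$ for every step.
\item[(ii)] Suppose $|\sin\theta|\ge\delta\vartheta$, which holds in particular for $\tau\in\mathcal A_\delta(\eps)$. Then $\cE\lesssim\tau/\delta$. If also $\bA\equiv0$ and $p\ge2$, then $\cE\lesssim\tau^{3/2}/\delta$.
\end{enumerate}
\end{corollary}

\begin{rmk}
In \cite{BCY}, $S_1$ and $S_2$ use $\int_{t_n}^{t_{n+1}}W(s)\,ds$ in place of $\tau W(t_n+c_1\tau)$. This changes $\cS_n$ by $O(\tau^{p+1})$ in the $L^2$ operator norm, so Theorem \ref{thm:upper} covers that version too. For $p=1$, assumption $(A)$ asks for a bounded $\p_t\nabla V$, which \cite{BCY} does not, and for the three space derivatives of $V$ used there for non-resonant steps.
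\end{rmk}

\subsection{Lower bounds}
Here we fix potentials satisfying
\[
(B)\qquad
\begin{array}{l}
V\text{ and }\bA\text{ are independent of }t\text{ and smooth, with bounded derivatives}\\
\text{of all orders }\ge0;\text{ moreover }\nabla V\not\equiv0\text{ or }\bA\not\equiv0.
\end{array}
\]
In the excluded case every splitting method is exact.

\begin{theorem}\label{thm:lower}
Assume $(B)$ and fix a method \eqref{eq:method} of order $p$. There are $\Psi_0\in C_c^\infty(\R^d)$ and $C_0,\tau_0,\eps_0>0$, all independent of $\tau$ and $\eps$, such that the following holds for $\tau\le\tau_0$ and $\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] If $|q(\theta)|\ge C_0\tau\vartheta^{p-1}$, then $\cE(\tau,\eps)\gtrsim\kappa\tau|q(\theta)|/\sigma$.
\item[(ii)] For $S_1$ with $p=1$, and for $S_2$ with $p=2$,
\[
\cE(\tau,\eps)\asymp\tau^p+\kappa\Lambda_p .
\]
If $\bA\equiv0$, this holds for all $\eps\in(0,1]$.
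\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:barrier}
Assume $(B)$, and let the coefficients of a method of order $p\ge1$ be independent of $\tau$ and $\eps$. Let $0<\delta<1$ and take $\Psi_0$ from Theorem \ref{thm:lower}. For all sufficiently small $\tau$,
\[
\sup_{0<\eps\le1}\cE\gtrsim\begin{cases}\tau^{1/2},&\bA\equiv0,\\ 1,&\bA\not\equiv0,\end{cases}
\qquad\quad
\sup_{\eps:\ \tau\in\mathcal A_\delta(\eps)}\cE\gtrsim\begin{cases}\tau^{3/2},&\bA\equiv0,\\ \tau,&\bA\not\equiv0.\end{cases}
\]
\end{corollary}

By Corollary \ref{cor:uniform} and unitarity, these four rates are exact for every such method of order $p\ge2$. Thus raising the classical order beyond two never raises the uniform order.

\subsection{Uniform error bounds of full order}
We now let the coefficients depend on $\theta$. Write $\sinc\theta=\sin\theta/\theta$. Let $\varphi\in(0,2\pi)$ be the solution of
\begin{equation}\label{eq:phi}
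\varphi\cot\frac\varphi2=\frac{\sinc\theta-\cos\theta}{1-\sinc\theta},\qquad\text{and set}\quad h=\frac{\varphi}{2\theta},\quad w=\frac{1-\sinc\theta}{2(1-\cos\varphi)}.
\end{equation}
Consider the five-stage method
\begin{equation}\label{eq:five}
\begin{split}
(c_1,\dots,c_5)&=\big(\tfrac12,\ \tfrac12-h,\ \tfrac12,\ \tfrac12+h,\ \tfrac12\big),\\
(b_1,\dots,b_5)&=\big(\tfrac{1-w}2-h,\ w,\ 2h-w,\ w,\ \tfrac{1-w}2-h\big).
\end{split}
\end{equation}

\begin{theorem}\label{thm:five}
The coefficients \eqref{eq:five} are well defined and bounded for $\theta\in(0,\infty)$. If $\bA\equiv0$ and $(A)$ holds with $p=2$, the method satisfies
\[
\cE(\tau,\eps)\lesssim\tau^2\|\Psi_0\|_{H^4}\qquad\text{for all }\tau,\eps\in(0,1].
\]
\end{theorem}

\begin{theorem}\label{thm:all}
For every $p\ge1$ there are constants $m$ and $M$, depending only on $p$, with the following property. For each $\theta>0$ there are nodes $c_1(\theta),\dots,c_m(\theta)\in[0,1]$ and real weights with $\sum_{j}|b_j(\theta)|\le M$ such that, for all $V$ and $\bA$ satisfying $(A)$, the method \eqref{eq:method} satisfies
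\[
\cE(\tau,\eps)\lesssim\tau^p\|\Psi_0\|_{H^{2p}}\qquad\text{for all }\tau,\eps\in(0,1].
\]
\end{theorem}

\begin{rmk}
The proof of Theorem \ref{thm:all} is constructive, but the number of stages it produces grows quickly with $p$. Two stages already remove the loss of order at resonant steps. Indeed, the second-order method
\[
b_1=b_2=\tfrac12,\qquad c_{1,2}=\tfrac12\mp\frac{\arccos(\sinc\theta)}{2\theta}\in[0,1]
\]
has $q(\theta)=0$. By \eqref{eq:refined}, its error for $H^2$ data and every step is $O(\tau)$, and $O(\tau^{3/2})$ if $\bA\equiv0$.
\end{rmk}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Mollification does not increase $\|\cdot\|_*$ and approximates $W$ uniformly. In proving upper bounds we may therefore assume that all derivatives of the potentials are bounded and that $\Psi_0\in\bigcap_aH^a$. Note that $\eps\le\kappa\lesssim1$.

As in \cite{BMP,BCY}, introduce the commuting Fourier multipliers
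\[
E=\sqrt{1-\eps^2\Delta},\qquad J=E^{-1}\cT,\qquad \Pi_\pm=\tfrac12(1\pm J),\qquad \cD=\eps^{-2}(E-1).
\]
The operators $\Pi_\pm$ are complementary orthogonal projections on each $H^a$, and $H=J(\eps^{-2}+\cD)$. The multiplier $\cD$ is scalar, and its symbol lies between $0$ and $\min\{|\xi|^2,|\xi|/\eps\}$. Hence
\begin{equation}\label{eq:D}
\|\cD\|_{a+2\to a}\le1,\qquad \|\cD\|_{a+1\to a}\le\eps^{-1}.
\end{equation}

Let $\cU_n$ be the exact propagator from $t_n$ to $t_{n+1}$, and let $Z=e^{-i\theta J}$. For integers $0\le a\le\ell$, the operator $W(t)$ is bounded on $H^a$ and $e^{-itH}$ is an isometry. Duhamel's formula, Gronwall's inequality and $e^{-i\tau H}=Ze^{-i\tau J\cD}$ give
\begin{gather}
\|\Psi(t)\|_{H^a}\lesssim\|\Psi_0\|_{H^a},\qquad 0\le t\le T,\label{eq:reg}\\
\|e^{-i\tau H}-Z\|_{a+2\to a}+\|\cU_n-Z\|_{a+2\to a}+\|\cS_n-Z\|_{a+2\to a}\lesssim\tau.\label{eq:Z}
\end{gather}

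Set $X_\pm(t)=\Pi_\pm W(t)\Pi_\mp$ and $\ad_\cD F=[\cD,F]$. The first lemma shows that $X_\pm$ is small without any loss of derivatives, and that each commutator with $\cD$ loses only one.

\begin{lemma}\label{lem:comm}
For integers $a,j,k\ge0$, uniformly in $t$,
\begin{align}
\|\ad_\cD^k\p_t^jW\|_{a+k\to a}&\lesssim1&&\text{if }a+2j+2k\le\ell,\label{eq:comm1}\\
\|\p_t^jX_\pm\|_{a\to a}&\lesssim\kappa&&\text{if }a+2j+1\le\ell.\label{eq:comm2}
\end{align}
\end{lemma}

\begin{proof}
We use the classical solution formula for Sylvester's equation. Put $\cI(F)=\int_0^\infty e^{-uE}Fe^{-uE}\,du$. Since $E\ge1$, we have $\|\cI(F)\|_{a\to b}\le\frac12\|F\|_{a\to b}$. Integrating $\frac{d}{du}(e^{-uE}Fe^{-uE})$ gives $F=\cI(EF+FE)$.

The identity $E[\cD,F]+[\cD,F]E=\eps^{-2}[E^2,F]=[-\Delta,F]$ shows that $\ad_\cD=\cI\circ\ad_{-\Delta}$. The maps $\cI$ and $\ad_{-\Delta}$ commute, so $\ad_\cD^k=\cI^k\circ\ad_{-\Delta}^k$. Now $\ad_{-\Delta}^k\p_t^jW$ is a differential operator of order at most $k$, whose coefficients involve at most $2k$ space derivatives of $\p_t^jW$. This proves \eqref{eq:comm1}.

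For $F=\Pi_\pm V\Pi_\mp$ we have $EF+FE=\pm\Pi_\pm[\cT,V]\Pi_\mp$. Since $[\cT,V]=-i\eps\,\alpha\cdot\nabla V$, it follows that
\begin{equation}\label{eq:X}
X_\pm=\mp i\eps\,\cI\big(\Pi_\pm(\alpha\cdot\nabla V)\Pi_\mp\big)-\Pi_\pm(\alpha\cdot\bA)\Pi_\mp .
\end{equation}
Differentiating in $t$ gives \eqref{eq:comm2}.
\end{proof}

For fixed $n$, define $B(s)=e^{isH}W(t_n+s)e^{-isH}$. Then
\begin{equation}\label{eq:B}
B(s)=B_0(s)+e^{2is/\eps^2}B_+(s)+e^{-2is/\eps^2}B_-(s),
\end{equation}
where
\[
B_0(s)=\sum_\pm\Pi_\pm e^{\pm is\cD}W(t_n+s)e^{\mp is\cD}\Pi_\pm,\qquad B_\pm(s)=e^{\pm is\cD}X_\pm(t_n+s)e^{\pm is\cD}.
\]

\begin{lemma}\label{lem:B}
For integers $a,k\ge0$ with $a+k\le p$, uniformly in $s$,
\begin{gather}
\|B_0^{(k)}\|_{a+k\to a}\lesssim1,\qquad \|B_\pm^{(k)}\|_{a+k\to a}\lesssim\kappa\eps^{-k},\qquad \|B_\pm'\|_{2\to0}\lesssim\kappa,\label{eq:B1}\\
\|B_0^{(k)}\|_{2k\to0}+\|B_\pm^{(k)}\|_{2k\to0}\lesssim1.\label{eq:B2}
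\end{gather}
\end{lemma}

\begin{proof}
Apart from isometries and projections, $B_0^{(k)}$ is a combination of the operators $\ad_\cD^{k-j}\p_t^jW$, $0\le j\le k$. As $a+2k\le2p$, the bounds on $B_0$ follow from \eqref{eq:comm1}.

Likewise, $B_\pm^{(k)}$ is a combination of the operators $\cD^{k_1}(\p_t^jX_\pm)\cD^{k_2}$ with $k_1+k_2+j=k$. By \eqref{eq:D}, such an operator maps $H^{a+k}$ to $H^a$ with norm at most
\[
\eps^{-k_1-k_2}\|\p_t^jX_\pm\|_{a+k_1\to a+k_1}.
\]
If $j=0$, the last factor is $\lesssim\kappa$ by \eqref{eq:comm2}, because $p+1\le\ell$. If $j\ge1$, it is $\lesssim1\le\kappa\eps^{-j}$, because $a+k_1+2j\le2p$. This proves the second bound in \eqref{eq:B1}.

For the remaining bounds use $\|\cD\|_{a+2\to a}\le1$ instead. The third bound in \eqref{eq:B1} then follows from \eqref{eq:comm2} with $(a,j)=(2,0),(0,0),(0,1)$. The bound on $B_\pm$ in \eqref{eq:B2} follows from the boundedness of $\p_t^jW$ on $H^{2k_1}$.
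\end{proof}

Next we expand the local error. We have
\begin{equation}\label{eq:prod}
e^{i\tau H}\cS_n=e^{-i\tau b_mB(c_m\tau)}\cdots e^{-i\tau b_1B(c_1\tau)}.
\end{equation}
Subtracting the expansion of this product from the Dyson series of $e^{i\tau H}\cU_n$ gives
\begin{equation}\label{eq:dyson}
e^{i\tau H}(\cU_n-\cS_n)=\sum_{k\ge1}(-i\tau)^k\int B(\tau s_k)\cdots B(\tau s_1)\,d\nu_k(s).
\end{equation}
Here $\nu_k$ is Lebesgue measure on $\{0\le s_1\le\dots\le s_k\le1\}$ minus the discrete measure
\[
\sum_{k_1+\dots+k_m=k}\frac{b_1^{k_1}\cdots b_m^{k_m}}{k_1!\cdots k_m!}\,\delta_{(c_1,\dots,c_1,\ \dots,\ c_m,\dots,c_m)},
\]
in which $c_j$ is repeated $k_j$ times. The total variation of $\nu_k$ is at most $(1+(\sum_j|b_j|)^k)/k!$. Also $q(\theta)=\int e^{2i\theta s}\,d\nu_1$.

\begin{lemma}\label{lem:order}
If the method has order $p$ and $1\le k\le p$, then $\nu_k$ annihilates all polynomials of degree at most $p-k$. In particular, $\sum_jb_j=1$ and $|q(\theta)|\lesssim\vartheta^p$.
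\end{lemma}

\begin{proof}
Let $y\in\R^k$. Formula \eqref{eq:dyson} also holds for matrices. Take $H=\operatorname{diag}(h_0,\dots,h_k)$ with $h_j-h_{j-1}=y_j$, and let $W$ have ones on the first subdiagonal and zeros elsewhere. The lower left entry of \eqref{eq:dyson} is $(-i\tau)^k\int e^{i\tau y\cdot s}\,d\nu_k$, and it must be $O(\tau^{p+1})$. Hence $\int(y\cdot s)^j\,d\nu_k=0$ for $j\le p-k$ and all $y$. These powers span the polynomials in question. The bound on $q$ follows from Taylor's theorem for $\theta\le1$ and is trivial for $\theta\ge1$.
\end{proof}

By Taylor's theorem, for a smooth vector-valued function $f$ and $1\le k\le p$,
\begin{equation}\label{eq:taylor}
\Big\|\int f(\tau s)\,d\nu_k(s)\Big\|\lesssim\tau^{p+1-k}\max_{|\gamma|=p+1-k}\ \sup_{|s|\le C\tau}\|\p^\gamma f(s)\|,
\end{equation}
where $C$ depends only on $p$ and the bound on the nodes.

\begin{lemma}\label{lem:local}
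We have $e^{i\tau H}(\cU_n-\cS_n)=G_n+Q_n+R_n$, where $G_n$ commutes with $J$,
\[
Q_n=-i\tau\big(q(\theta)X_+(t_n)+\overline{q(\theta)}X_-(t_n)\big),
\]
and
\[
\|G_n\|_{r\to0}\lesssim\tau^{p+1},\qquad\|R_n\|_{r\to0}\lesssim\kappa\tau^2\vartheta^{p-1}.
\]
\end{lemma}

\begin{proof}
Let $G_n$ be the series \eqref{eq:dyson} with $B$ replaced by $B_0$. It commutes with $J$. Its terms with $k>p$ sum to $O(\tau^{p+1})$ on $L^2$. For $k\le p$, the bounds \eqref{eq:B1} show that all derivatives of $B_0(s_k)\cdots B_0(s_1)$ of order at most $p$ are bounded from $H^p$ to $L^2$. Thus \eqref{eq:taylor} gives the bound on $G_n$.

Write $R_n=\sum_{k\ge1}R_{n,k}$ according to the index $k$ in \eqref{eq:dyson}, with $Q_n$ subtracted from the term $k=1$.

\emph{The terms $k\ge2$.} By \eqref{eq:B}, each product in $R_{n,k}$ contains a factor $e^{\pm2is/\eps^2}B_\pm(s)$. Hence $\|R_{n,k}\|_{0\to0}\le\kappa(C\tau)^k/k!$. This suffices if $\theta\ge1$. It also suffices for the sum over $k>p$, by \eqref{eq:elem}.

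Let $\theta\le1$ and $2\le k\le p$. By \eqref{eq:B1}, the $j$th derivative of $e^{\pm2is/\eps^2}B_\pm(s)$ has norm $\lesssim\kappa\eps^{-2j}$ from $H^{a+j}$ to $H^a$ when $a+j\le p$. So the derivatives of total order $j\le p$ of each product have norm $\lesssim\kappa\eps^{-2j}$ from $H^p$ to $L^2$. By \eqref{eq:taylor} and $\tau\le\theta$,
\[
\|R_{n,k}\|_{p\to0}\lesssim\kappa\tau^k\theta^{p+1-k}\le\kappa\tau^2\theta^{p-1}.
\]

\emph{The term $k=1$.} Since $B_\pm(0)=X_\pm(t_n)$,
\[
R_{n,1}=-i\tau\sum_\pm\int f_\pm(\tau s)\,d\nu_1(s),\qquad f_\pm(s)=e^{\pm2is/\eps^2}\big(B_\pm(s)-B_\pm(0)\big).
\]
The last bound in \eqref{eq:B1} gives $\|R_{n,1}\|_{2\to0}\lesssim\kappa\tau^2$, which suffices if $\theta\ge1$. If $\theta\le1$ and $|s|\lesssim\tau$, Leibniz' rule and \eqref{eq:B1} give
\[
\|f_\pm^{(p)}(s)\|_{r\to0}\lesssim\kappa\Big(\tau\eps^{-2p}+\eps^{-2(p-1)}+\sum_{j=2}^p\eps^{-2(p-j)}\eps^{-j}\Big)\lesssim\kappa\eps^{-2(p-1)}.
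\]
Then \eqref{eq:taylor} yields $\|R_{n,1}\|_{r\to0}\lesssim\kappa\tau^2\theta^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Normalize $\|\Psi_0\|_{H^r}=1$, let $N\le T/\tau$, and write $q=q(\theta)$.

\textbf{Step 1} (Decomposition of the error). The recursion $\be^{n+1}=\cS_n\be^n+(\cU_n-\cS_n)\Psi(t_n)$ gives
\begin{equation}\label{eq:fan}
\be^N=\sum_{n=0}^{N-1}\cS_{N-1}\cdots\cS_{n+1}\,e^{-i\tau H}(G_n+Q_n+R_n)\Psi(t_n)=:\be_G^N+\be_Q^N+\be_R^N.
\end{equation}
By unitarity, \eqref{eq:reg}, \eqref{eq:comm2} and Lemma \ref{lem:local},
\begin{equation}\label{eq:three}
\|\be_G^N\|_{L^2}\lesssim\tau^p,\qquad\|\be_R^N\|_{L^2}\lesssim N\kappa\tau^2\vartheta^{p-1},\qquad\|\be_Q^N\|_{L^2}\lesssim\kappa|q|.
\end{equation}

\textbf{Step 2} (Summation by parts). Suppose $\sin\theta\ne0$, and put
\[
K_n=\frac{JZQ_n}{2i\sin\theta},\qquad\rho=\frac{\kappa\tau|q|}{|\sin\theta|}.
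\]
By \eqref{eq:comm2},
\[
\|K_n\|_{0\to0}+\|K_n\|_{2\to2}\lesssim\rho,\qquad\|K_{n+1}-K_n\|_{0\to0}\lesssim\tau\rho.
\]
As $K_n$ anticommutes with $J$, we have $K_nZ-ZK_n=(Z^{-1}-Z)K_n=ZQ_n$. Therefore
\begin{align*}
K_{n+1}\cU_n-\cS_nK_n-e^{-i\tau H}Q_n={}&(K_{n+1}-K_n)\cU_n+K_n(\cU_n-Z)\\
&-(\cS_n-Z)K_n+(Z-e^{-i\tau H})Q_n.
\end{align*}
By \eqref{eq:Z}, the right side has norm $\lesssim\tau\rho$ from $H^2$ to $L^2$. After this substitution the sum defining $\be_Q^N$ telescopes:
\[
\be_Q^N=K_N\Psi(t_N)-\cS_{N-1}\cdots\cS_0K_0\Psi_0+O(N\tau\rho)\quad\text{in }L^2.
\]
Hence $\|\be_Q^N\|_{L^2}\lesssim\rho$. Together with \eqref{eq:three}, this gives for every $\theta$
\begin{equation}\label{eq:eQ}
\|\be_Q^N\|_{L^2}\lesssim\kappa|q|\min\Big\{1,\frac\tau{|\sin\theta|}\Big\}\le2\kappa\frac{\tau|q|}\sigma.
\end{equation}
This proves \eqref{eq:refined}. The bound \eqref{eq:law} follows from Lemma \ref{lem:order} and \eqref{eq:elem}.
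\end{proof}

\section{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:barrier}}\label{sec:lower}

Under $(B)$, the operators $\cS,\cU,G,Q,R,X_\pm$ do not depend on $n$, and \eqref{eq:reg} and \eqref{eq:Z} hold for every $a$. For operators $L$ and $F$, put
\[
Y_1(L,F)=\tfrac12[L,F],\qquad Y_2(L,F)=\tfrac i{24}[L,[L,F]]-\tfrac i{12}[F,[F,L]].
\]
For $p=1,2$, the leading term of the local error of $S_p$ applied to $L+F$ is $\tau^{p+1}Y_p(L,F)$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\textbf{Step 1} (Choice of the initial value). Take $\Psi_0=\phi v$, where $v$ is a unit vector with $\beta v=v$ and $\phi\in C_c^\infty(\R^d)$ is scalar. If $\bA\not\equiv0$, we require $\phi\bA\not\equiv0$. If $\bA\equiv0$, we require
\begin{equation}\label{eq:nondeg}
\phi\nabla V\not\equiv0,\qquad Y_1(-\tfrac12\Delta,V)\phi\not\equiv0,\qquad Y_2(-\tfrac12\Delta,V)\phi\not\equiv0.
\end{equation}
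The last two operators have principal parts $-\frac12\nabla V\cdot\nabla$ and $\frac i{24}\sum_{j,k}(\p_j\p_kV)\p_j\p_k$. These are nonzero, since a bounded nonconstant function is not affine. So \eqref{eq:nondeg} excludes only three proper subspaces of $C_c^\infty$, and such a $\phi$ exists.

As $\eps\to0$, we have $\Pi_\pm\to\frac12(1\pm\beta)$ and $e^{-uE}\to e^{-u}$ strongly. If $\bA\not\equiv0$, \eqref{eq:X} gives $X_-\Psi_0\to-(\alpha\cdot\bA)\Psi_0\ne0$ in $L^2$. If $\bA\equiv0$, it gives $\eps^{-1}X_-\Psi_0\to\frac i2(\alpha\cdot\nabla V)\Psi_0\ne0$. In both cases, for small $\eps$,
\begin{equation}\label{eq:Xlow}
\|X_-\Psi_0\|_{L^2}\gtrsim\kappa.
\end{equation}

\textbf{Step 2} (Proof of (i)). We estimate $\Pi_-\be^N$ using \eqref{eq:fan}. The symbol of $\Pi_--\frac12(1-\beta)$ is $O(\eps|\xi|)$, so $\|\Pi_-\Psi_0\|_{H^r}\lesssim\eps$. The equation
\[
i\p_t\Pi_-\Psi=(H+\Pi_-W\Pi_-)\Pi_-\Psi+X_-\Psi
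\]
and \eqref{eq:comm2} then give $\|\Pi_-\Psi(t)\|_{H^r}\lesssim\kappa$ on $[0,T]$. Moreover, $[\Pi_-,W]=X_--X_+$ implies $\|[\Pi_-,\cS^j]\|_{0\to0}\lesssim j\tau\kappa$. Since $\Pi_-$ commutes with $e^{-i\tau H}G$, we obtain $\|\Pi_-\be_G^N\|_{L^2}\lesssim N\kappa\tau^{p+1}$. With \eqref{eq:three} and \eqref{eq:elem},
\begin{equation}\label{eq:GR}
\|\Pi_-(\be_G^N+\be_R^N)\|_{L^2}\lesssim N\kappa\tau^2\vartheta^{p-1}.
\end{equation}

Choose $\varsigma\in\{1,-1\}$ with $\varsigma\cos\theta\ge0$. Then $\|Z-\varsigma\|_{0\to0}\le2|\sin\theta|$. By \eqref{eq:Z}, unitarity and telescoping,
\[
\|\cS^j-\varsigma^j\|_{2\to0}+\|\cU^j-\varsigma^j\|_{2\to0}\lesssim j\sigma .
\]
The operator $Q$ has norm $\lesssim\kappa\tau|q|$ on $L^2$ and on $H^2$. Hence, for $0\le n<N$,
\[
\big\|\cS^{N-1-n}e^{-i\tau H}Q\,\cU^n\Psi_0-\varsigma^{N-1}e^{-i\tau H}Q\Psi_0\big\|_{L^2}\lesssim(N-1)\sigma\,\kappa\tau|q|.
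\]
Also $\|\Pi_-e^{-i\tau H}Q\Psi_0\|_{L^2}=\tau|q|\,\|X_-\Psi_0\|_{L^2}$. Sum over $n$ and use \eqref{eq:Xlow} and \eqref{eq:GR}. For some constants $C_1,C_2>0$ we get
\[
\|\be^N\|_{L^2}\ge N\kappa\tau\big(C_1|q|-C_2(N-1)\sigma|q|-C_2\tau\vartheta^{p-1}\big).
\]
Set $\eta=\min\{T/2,\,C_1/(4C_2)\}$ and $N=1+\lfloor\eta/\sigma\rfloor$. Then $(N-1)\sigma\le\eta\le N\sigma$, and $N\tau\le T$ if $\tau\le T/2$. Statement (i) follows with $C_0=4C_2/C_1$.

\textbf{Step 3} (The term $\kappa\Lambda_p$). For $S_1$ we have $q=e^{i\theta}\sinc\theta-1$, and for $S_2$ we have $q=e^{i\theta}(\sinc\theta-1)$. In both cases $|q|\asymp\vartheta^p$ on $(0,\infty)$. Since $\tau/\vartheta=\max\{\tau,\eps^2\}$, the hypothesis of (i) holds whenever $\tau$ and $\eps$ are small. Thus
\begin{equation}\label{eq:low1}
\cE\gtrsim\kappa\Lambda_p.
\end{equation}
The upper bound in (ii) is \eqref{eq:law}. If $\bA\not\equiv0$, then $\kappa\asymp1$, and the lower bound follows from \eqref{eq:low1} and \eqref{eq:elem}. From now on let $\bA\equiv0$.

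\textbf{Step 4} (The term $\tau^p$ for small $\eps$). Put $W_0=\Pi_+V\Pi_++\Pi_-V\Pi_-$, so that $B_0(s)=e^{isJ\cD}W_0e^{-isJ\cD}$. By its definition, $G$ is $e^{i\tau J\cD}$ times the local error of $S_p$ applied to $J\cD+W_0$. Uniformly in $\eps$, the operator $J\cD$ is bounded from $H^{a+2}$ to $H^a$, and $W_0$ is bounded on $H^a$. Taylor expansion therefore gives, for every $a$,
\[
\|G-\tau^{p+1}Y_p(J\cD,W_0)\|_{a+2p+4\to a}\lesssim\tau^{p+2}.
\]
As $\eps\to0$, we have $J\cD\to-\frac12\beta\Delta$ and $W_0\to V$ strongly in these spaces. Hence $Y_p(J\cD,W_0)\Psi_0\to(Y_p(-\frac12\Delta,V)\phi)v$ in $L^2$. By \eqref{eq:nondeg}, $\|G\Psi_0\|_{L^2}\gtrsim\tau^{p+1}$ for small $\tau$ and $\eps$.

By \eqref{eq:Z} and telescoping, $\cS^j-Z^j$ and $\cU^j-Z^j$ have norm $\lesssim j\tau$ from $H^{a+2}$ to $H^a$ for $j\tau\le T$. Since $G$ commutes with $Z$,
\begin{equation}\label{eq:coherent}
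\be_G^N=NZ^NG\Psi_0+O(N\tau^{p+1}t_N)\quad\text{in }L^2.
\end{equation}
Take $N=\lfloor t_*/\tau\rfloor$, where $t_*>0$ is a sufficiently small constant and $\tau\le t_*/2$. Then $\|\be_G^N\|_{L^2}\gtrsim\tau^p$. On the other hand, \eqref{eq:three} and \eqref{eq:eQ} give $\|\be_Q^N+\be_R^N\|_{L^2}\lesssim\eps\Lambda_p$. With \eqref{eq:low1} we conclude that $\tau^p\lesssim\cE+\eps\Lambda_p\lesssim\cE$. This proves (ii) for $\eps\le\eps_0$ and fixes $\eps_0$.

\textbf{Step 5} (The range $\eps_0\le\eps\le1$). Here $\Lambda_p\lesssim\tau^p$ for $\tau\le\eps_0^2$, and $H$ is uniformly bounded from $H^{a+1}$ to $H^a$. The argument for \eqref{eq:coherent}, with $Z$ replaced by the identity and $G$ by $\cU-\cS$, gives
\[
\be^N=N\tau^{p+1}\big(Y_p(H,V)\Psi_0+O(t_N)\big).
\]
We have $[H,V]=-i\eps^{-1}\alpha\cdot\nabla V$ and $[V,[V,H]]=0$. Products of two matrices $\alpha_j$ commute with $\beta$, and therefore
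\[
\tfrac{1-\beta}2[H,V]\Psi_0=-\tfrac i\eps(\alpha\cdot\nabla V)\Psi_0,\qquad
\tfrac{1-\beta}2[H,[H,V]]\Psi_0=\tfrac{2i}{\eps^3}(\alpha\cdot\nabla V)\Psi_0.
\]
So $\|Y_p(H,V)\Psi_0\|_{L^2}\gtrsim1$. Choosing $N$ as in Step 4, with smaller $t_*$ and $\tau_0$ if necessary, gives $\cE\gtrsim\tau^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:barrier}]
Let $z_j=e^{2\pi ic_j}$, so that $q(k\pi)=-\sum_jb_jz_j^k$ for integers $k\ge1$. Suppose these numbers vanish for $k=1,\dots,m$. The polynomial $P(z)=\prod_j(z-z_j)$ then satisfies
\[
0=\sum_jb_jP(z_j)=P(0)\sum_jb_j=P(0),
\]
which is false. So $q(k\pi)\ne0$ for some $k\le m$. For $\eps^2=\tau/(k\pi)$ we have $\sigma=\tau$, and Theorem \ref{thm:lower}(i) gives $\cE\gtrsim\kappa$ for small $\tau$.

The function $q$ is analytic and not identically zero. Hence $q(\theta_*)\ne0$ for some $\theta_*\in(\arcsin\delta,\pi/2)$. For $\eps^2=\tau/\theta_*$ we have $\tau\in\mathcal A_\delta(\eps)$, and Theorem \ref{thm:lower}(i) gives $\cE\gtrsim\kappa\tau$.

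In both cases $\kappa\asymp\sqrt\tau$ if $\bA\equiv0$, and $\kappa\asymp1$ otherwise.
\end{proof}

\section{Proof of Theorems \ref{thm:five} and \ref{thm:all}}\label{sec:fitted}

By unitarity, it suffices in both theorems to prove
\begin{equation}\label{eq:goal}
\|(\cU_n-\cS_n)\Psi(t_n)\|_{L^2}\lesssim\tau^{p+1}\|\Psi_0\|_{H^{2p}}.
\end{equation}
Let $\mathcal F_p(\theta)$ be the real linear span of
\[
s^j,\qquad s^j\cos2\theta s,\qquad s^j\sin2\theta s,\qquad 0\le j<p.
\]
It has dimension $3p$. In \eqref{eq:B}, expand $B_0$ and $B_\pm$ about $0$ to degree $p-1$, and keep the exponentials unchanged. By \eqref{eq:B2}, for bounded $s$,
\begin{equation}\label{eq:fit}
\|B(\tau s)-F(s)\|_{2p\to0}\lesssim\tau^p,
\end{equation}
where $F$ is a linear combination of functions in $\mathcal F_p(\theta)$ with operator coefficients.

\begin{proof}[Proof of Theorem \ref{thm:five}]
\textbf{Step 1} (The coefficients). The function $\varphi\cot(\varphi/2)$ decreases strictly from $2$ to $-\infty$ on $(0,2\pi)$. The right side of the equation in \eqref{eq:phi} is less than $2$ exactly when $\theta-3\sin\theta/(2+\cos\theta)>0$. This holds for all $\theta>0$, since the last expression vanishes at $0$ and has derivative $(1-\cos\theta)^2/(2+\cos\theta)^2$. Thus $\varphi$ is well defined and continuous in $\theta$.

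As $\theta\to0$, the equation reads $2-\varphi^2/6+O(\varphi^4)=2-\theta^2/10+O(\theta^4)$. Hence $h\to\frac12\sqrt{3/5}$ and $w\to5/18$. As $\theta\to\infty$, its right side is $-\cos\theta+o(1)$, so $\varphi$ stays in a compact subset of $(0,2\pi)$. It follows that $h$ and $w$ are bounded.

\textbf{Step 2} (The term $k=1$ in \eqref{eq:dyson}). In the variable $u=s-\frac12$, the rule $\sum_jb_jf(c_j)$ has weights $w,1-2w,w$ at the points $-h,0,h$. It is exact on $[-\frac12,\frac12]$ for constants and odd functions. By \eqref{eq:phi},
\begin{align*}
1-2w+2w\cos\varphi&=\sinc\theta=\int_{-1/2}^{1/2}\cos2\theta u\,du,\\
2wh\sin\varphi&=\frac{\sinc\theta-\cos\theta}{2\theta}=\int_{-1/2}^{1/2}u\sin2\theta u\,du.
\end{align*}
So $\nu_1$ annihilates $\mathcal F_2(\theta)$. By \eqref{eq:fit}, the term $k=1$ is $O(\tau^3)$ from $H^4$ to $L^2$.

\textbf{Step 3} (The terms $k\ge2$). The terms with $k\ge3$ sum to $O(\tau^3)$ on $L^2$. In the term $k=2$, replace $B_0(\tau s_j)$ and $B_\pm(\tau s_j)$ by their values at $0$. By \eqref{eq:B2} and the boundedness of $W$ on $H^2$, this changes the term by $O(\tau^3)$ from $H^2$ to $L^2$. Three kinds of products remain.

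The product $B_0(0)^2$ has coefficient $-\tau^2\int d\nu_2=0$.

The products $X_\pm X_\pm$ vanish. The products $X_\pm X_\mp$ have norm $O(\eps^2)$ and coefficient $-\tau^2\int e^{\pm2i\theta(s_2-s_1)}\,d\nu_2=O(\tau^2\vartheta)$. By \eqref{eq:elem} they contribute $O(\tau^3)$.

The mixed products have coefficients $-\tau^2\int f(s_1)\,d\nu_2$ or $-\tau^2\int f(s_2)\,d\nu_2$, where $f(s)=e^{\pm2i\theta s}$. With $\bar c_j=b_1+\dots+b_{j-1}+b_j/2$, the definition of $\nu_2$ gives
\[
\int f(s_2)\,d\nu_2=\int_0^1sf(s)\,ds-\sum_jb_j\bar c_jf(c_j),\qquad
\int\big(f(s_1)+f(s_2)\big)\,d\nu_2=\int f\,d\nu_1.
\]
By \eqref{eq:five}, $\bar c_j=c_j$ for $j=2,3,4$. Also $b_1=b_5$, $c_1=c_5=\frac12$ and $\bar c_1+\bar c_5=1$. Hence $\bar c_j$ may be replaced by $c_j$ in the sum, and both expressions vanish by Step 2. This proves \eqref{eq:goal} with $p=2$.
\end{proof}

For Theorem \ref{thm:all} we use real formal power series in noncommuting letters $\xi_1,\dots,\xi_{3p}$. We write $O_k$ for terms of degree at least $k$, and call a series \emph{group-like} if it is the exponential of a Lie series. We need three classical facts; see \cite[Chapters 1 and 3]{Reu}.
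\begin{enumerate}
\item[(a)] Group-like series form a group (Baker--Campbell--Hausdorff).
\item[(b)] If $L_j$ are continuous real functions, the formal solution of $g'(s)=\big(\sum_jL_j(s)\xi_j\big)g(s)$, $g(0)=1$, is group-like (Chen \cite{Chen}).
\item[(c)] A homogeneous Lie polynomial $z=\sum z_{j_1\dots j_k}\xi_{j_1}\cdots\xi_{j_k}$ of degree $k$ equals $\frac1k\sum z_{j_1\dots j_k}[\xi_{j_1},[\xi_{j_2},\dots,\xi_{j_k}]]$ (Dynkin--Specht--Wever).
\end{enumerate}
The next lemma is the standard commutator construction in nilpotent groups; compare \cite[Chapter 1]{FS}. We include the proof because the uniformity of the constants is essential.

\begin{lemma}\label{lem:factor}
There are $m$ and $M$, depending only on $p$, with the following property. Every group-like series $g$ with coefficients bounded by $1$ satisfies
\[
g=e^{b_m\xi_{j_m}}\cdots e^{b_1\xi_{j_1}}+O_{p+1}
\]
for some indices $j_1,\dots,j_m$ and real numbers with $\sum_k|b_k|\le M$.
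\end{lemma}

\begin{proof}
We construct products $P_k$ of exponentials of multiples of single letters such that $gP_k^{-1}=1+O_{k+1}$. The number of factors and the size of the multiples will be bounded in terms of $p$ and $k$. Start with $P_0=1$.

Given $P_{k-1}$, write $gP_{k-1}^{-1}=1+z+O_{k+1}$ with $z$ homogeneous of degree $k$. The coefficients of $z$ are bounded in terms of $p$ and $k$, and $z$ is a Lie polynomial by (a). The group commutator $(x,y)=xyx^{-1}y^{-1}$ satisfies $(x,y)-1=(xy-yx)x^{-1}y^{-1}$. By induction on $k$, for real $\lambda$,
\[
\big(e^{\lambda\xi_{j_1}},(e^{\xi_{j_2}},\dots,e^{\xi_{j_k}})\big)=1+\lambda[\xi_{j_1},[\xi_{j_2},\dots,\xi_{j_k}]]+O_{k+1}.
\]
For $k=1$ the left side means $e^{\lambda\xi_{j_1}}$. Let $\Gamma$ be the product, in any order, of these elements over all $(j_1,\dots,j_k)$, with $\lambda=z_{j_1\dots j_k}/k$. By (c), $\Gamma=1+z+O_{k+1}$. Then $P_k=\Gamma P_{k-1}$ has the required properties, and $P_p$ proves the lemma.
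\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\textbf{Step 1} (Interpolation, uniformly in $\theta$). Take a basis $f_1,\dots,f_{3p}$ of $\mathcal F_p(\theta)$. Choose $x_1,\dots,x_{3p}\in[0,1]$ to maximize $|\det(f_j(x_k))|$. The maximum is positive because the $f_j$ are linearly independent on $[0,1]$. Let $L_j\in\mathcal F_p(\theta)$ be the Lagrange basis for these points. By Cramer's rule, $L_j(s)$ is the determinant with $x_j$ replaced by $s$, divided by the maximal one. Thus $|L_j|\le1$ on $[0,1]$ for every $\theta$.

Define $\widehat B(s)=\sum_jL_j(s)B(\tau x_j)$. This interpolation reproduces the function $F$ in \eqref{eq:fit}, so
\[
\|B(\tau s)-\widehat B(s)\|_{2p\to0}\lesssim\tau^p,\qquad 0\le s\le1.
\]
The function $u(s)=e^{i\tau sH}\Psi(t_n+\tau s)$ solves $u'=-i\tau B(\tau s)u$. Let $\widehat u$ solve $\widehat u'=-i\tau\widehat B(s)\widehat u$ with $\widehat u(0)=\Psi(t_n)$. As $\widehat B(s)$ is bounded and self-adjoint, Duhamel's formula and \eqref{eq:reg} give
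\begin{equation}\label{eq:uhat}
\|u(1)-\widehat u(1)\|_{L^2}\lesssim\tau^{p+1}\|\Psi_0\|_{H^{2p}}.
\end{equation}

\textbf{Step 2} (Factorization). Let $g=g(1)$ be the series in (b) for the functions $L_j$ of Step 1. It depends only on $p$ and $\theta$. Its coefficients of degree $k$ are iterated integrals of the $L_j$, so they are bounded by $1/k!$. Take $b_k$ and $j_k$ from Lemma \ref{lem:factor}, and set $c_k=x_{j_k}$.

Now substitute $\xi_j=-i\tau B(\tau x_j)$, which has norm $O(\tau)$ on $L^2$. The series $g$ becomes the Dyson series of the map $\widehat u(0)\mapsto\widehat u(1)$. By \eqref{eq:prod}, the product in Lemma \ref{lem:factor} becomes $e^{i\tau H}\cS_n$. The two series agree up to degree $p$, and both tails are $O(\tau^{p+1})$ on $L^2$, uniformly in $\theta$. Therefore
\[
\|\widehat u(1)-e^{i\tau H}\cS_n\Psi(t_n)\|_{L^2}\lesssim\tau^{p+1}\|\Psi_0\|_{L^2}.
\]
Since $u(1)=e^{i\tau H}\cU_n\Psi(t_n)$, this estimate and \eqref{eq:uhat} prove \eqref{eq:goal}.
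\end{proof}

\section{Comparison with numerical results}\label{sec:num}

We report no new computations, but \eqref{eq:strang} can be compared with those in \cite[Example 1]{BCY}. For the smallest time step used there, the relative errors of $S_2$ at $\eps=1,2^{-1},\dots,2^{-5}$ are
\[
0.674,\quad1.39,\quad2.81,\quad5.64,\quad11.3,\quad23.6\qquad(\times10^{-7}).
\]
They double when $\eps$ is halved, in agreement with the term $\tau^2/\eps$. The term $\tau^2/\eps^3$ in \eqref{eq:old1} would allow a factor of eight.

At $\eps=2^{-6},2^{-7},2^{-11},2^{-15}$ the same step is resonant, and the errors are
\[
1.38\times10^{-2},\quad6.90\times10^{-3},\quad4.31\times10^{-4},\quad2.70\times10^{-5}.
\]
Each is close to $0.88\,\eps$, in agreement with \eqref{eq:strang} when $\sin(\tau/\eps^2)=0$.

\section{Conclusion}\label{sec:concl}

A splitting method of order $p$ for the Dirac equation \eqref{eq:dirac} has error $O(\tau^p+\kappa\Lambda_p)$ for all $\tau,\eps\in(0,1]$, and this bound is sharp for $S_1$ and $S_2$. For fixed real coefficients and $p\ge2$, the uniform orders for general and non-resonant steps are exactly $1/2$ and $3/2$ without magnetic potential, and $0$ and $1$ with it. Coefficients depending on $\tau/\eps^2$ give any uniform order for all steps, using only the two unitary subflows. We have not treated the spatial discretization or the nonlinear equation, and the least number of stages needed for uniform order $p$ remains open.

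\end{document}
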